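\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\spanop}{span}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\calB}{\mathcal B}

\title{Testing Binary Rank by Induction on the Sample Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bshouty recently showed that binary rank at most $d$ can be tested
nonadaptively, with one-sided error, using
$O(d^2(d+\log(1/\eps))^2/\eps^2)$ queries. We prove this in one page, by
induction on the sample size. The proof needs no encoding of the sample and
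gives the better bound $O(d^4/\eps^2)$. We also shorten the proof of the
accompanying lower bound $\Omega(d^{3/2}\log(1/\eps)/\eps)$.
\end{abstract}

\section{Introduction}
Think of a zero-one table that says which stores receive which products.
A contract that sends one list of products to several stores accounts for an
all-one rectangle in the table. The least number of contracts that account
for every delivery exactly once is the \emph{binary rank} of the table.

A \emph{tester} reads a few entries of a large matrix, called its
\emph{queries}, and has to tell two cases apart. In the first, the binary rank
is at most $d$. In the second, the matrix is \emph{$\eps$-far}: bringing its
binary rank down to $d$ takes changes in at least an $\eps$ fraction of the
entries. Far matrices must be rejected with probability at least $2/3$.
The testers considered here are \emph{one-sided}, meaning that in the first
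case they accept with probability one, and \emph{nonadaptive}, meaning that
the positions they read do not depend on the answers.

\subsection{Main results}
Our main purpose is to give a short proof of the first theorem below.

\begin{theorem}[Nonadaptive upper bound]\label{thm:upper}
For all integers $d,n,m\ge1$ and all $0<\eps<1$, binary rank at most $d$ of
$n\times m$ binary matrices has a nonadaptive one-sided tester that makes
$O(d^4/\eps^2)$ queries.
\end{theorem}

\begin{theorem}[Nonadaptive lower bound]\label{thm:lower}
If $d\ge4$, $0<\eps\le1/16$ and $N\ge4d/\eps$, then every such tester for
$N\times N$ matrices makes $\Omega(d^{3/2}\log(1/\eps)/\eps)$ queries in the
worst case.
\end{theorem}

These imply Theorems 1.1 and 1.2 of Bshouty~\cite{Bshouty26}, where the upper
bound is $O(d^2(d+\log(1/\eps))^2/\eps^2)$ and the lower bound is stated for
$N\ge1024d/\eps$. Section~6 of that paper asks whether the logarithm in the
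upper bound can be removed. Theorem~\ref{thm:upper} shows that it can.

\subsection{Previous work and our contribution}
Parnas, Ron, and Shraibman~\cite{PRS21} studied the tester that computes the
binary rank of a random submatrix. Their bound is exponential in $d$, as is the
improved bound of~\cite{Bshouty23}. Parnas~\cite{Parnas26} reached a polynomial
bound with an adaptive two-sided tester. Bshouty~\cite{Bshouty26} then proved
that a random submatrix of polynomial size is enough. We analyze the same
tester.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{@{}lll@{}}
\toprule
Source & Model & Queries\\
\midrule
Parnas--Ron--Shraibman~\cite{PRS21} & Nonadaptive, one-sided &
$O(2^{2d}/\eps^2)$\\
Bshouty~\cite{Bshouty23} & Nonadaptive, one-sided &
$\widetilde O(2^d/\eps^2)$\\
Parnas~\cite{Parnas26} & Adaptive, two-sided &
$O(d^3\log(d+1)/\eps^2)$\\
Bshouty~\cite{Bshouty26} & Nonadaptive, one-sided &
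$O(d^2(d+\log(1/\eps))^2/\eps^2)$\\
Theorem~\ref{thm:upper} & Nonadaptive, one-sided & $O(d^4/\eps^2)$\\
\bottomrule
\end{tabular}
\caption{Testers for binary rank at most $d$.}
\end{table}

The proof in~\cite{Bshouty26} is a compression argument. It factors an accepted
sample and extracts a description made of two bases, their two sets of
locations in the sample, and a graph. It shows that the whole sample can be
decoded from this description. It then conditions on the indices at those
locations, checks the decoded matrix against the rest of the sample, and counts
the descriptions. The count grows with the sample size, which is the source of
the logarithm. We replace this scheme by a single induction. No bases are
chosen, nothing is encoded, and each step involves only one new row and one new
column.

Two ingredients are shared with that proof. One is the description of disjoint
rectangles by cliques and independent sets. It goes back to
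Yannakakis~\cite{Yannakakis91} and was brought to this problem by
Parnas~\cite[Lemma 9]{Parnas26}. The other is the orthogonality
computation~\eqref{eq:swap}, which we take from the proof
of~\cite[Lemma 3.2]{Bshouty26}. The induction also has precedents.
Krauthgamer and Sasson~\cite{KS03} test real rank by showing that random rows
and columns keep raising a dimension; see also~\cite{LWW14}. Branching over
partial solutions only when a sampled element forces progress is the method
of Alon and Krivelevich~\cite{AK02} for colorability. A related method is used
for Boolean rank in~\cite{PRS21}. The only result that we quote without proof
is Hoeffding's inequality, and only the lower bound needs it.

\subsection{The Upper Bound}
The argument for real rank does not carry over directly, because rows that
preserve the binary rank of a submatrix one at a time need not preserve it
together~\cite{PRS21}. We therefore measure the progress of a
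\emph{factorization} of the submatrix. A factorization labels rows and columns
by vectors in $\{0,1\}^d$. Its dimension is the dimension spanned by the row
labels plus the dimension spanned by the column labels, so it is at most $2d$.

Once the graph is fixed, a far matrix has the following feature: at least an
$\eps$ fraction of the positions cannot be added to a given factorization
without raising its dimension. A position can be labeled in at most $4^d$ ways.
We let each unit of dimension divide the weight of a factorization by
$2\cdot4^d$, so that all these ways together have at most half the original
weight. The other positions are ignored. Each sampled position thus gains a
factor $1-\eps/2$, and $O(d^2/\eps)$ positions overcome the initial weight
$2^{O(d^2)}$.

\subsection{The Lower Bound}
Here we keep the plan of~\cite{Bshouty26}: hide a far matrix in a rectangle of
unknown shape, complete sparse answers by coloring the rows, and sum over the
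shapes. We simplify it in two places. Treating rows and columns alike leaves
one random variable to estimate instead of two, and greedy coloring then
suffices. Hiding a fixed matrix of fixed size makes every input far.

\section{Background and notation}
\subsection{Rectangles and binary factors}
Let $[n]=\{1,\dots,n\}$. We identify a subset of $[d]$ with its indicator
vector in $\mathbb R^d$, so that $a\cdot b=|a\cap b|$.

\begin{definition}
For a binary matrix $M$, the \emph{binary rank} $\br(M)$ is the least number of
parts in a partition of its one-entries into rectangles $R\times C$. The set of
$n\times m$ binary matrices with $\br(M)\le d$ is denoted by $\calB_d^{n,m}$.
\end{definition}

Equivalently, $\br(M)\le d$ if and only if $M_{ij}=a_i\cdot b_j$ for some
$a_i,b_j\subseteq[d]$. In this correspondence $a_i$ lists the rectangles that
use row $i$, and $b_j$ lists those that use column $j$; empty rectangles are
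allowed. It follows that passing to a submatrix cannot raise the binary rank,
and that $|\calB_d^{n,m}|\le2^{(n+m)d}$.

\begin{lemma}[Cliques and independent sets~\cite{Yannakakis91,Parnas26}]
\label{lem:graph}
A matrix $H$ is binary with $\br(H)\le d$ if and only if some graph $G$ on
$[d]$ has cliques $a_i$ and independent sets $b_j$, possibly empty, with
$H_{ij}=a_i\cdot b_j$ for all $i,j$.
\end{lemma}
\begin{proof}
Given $G$, each $a_i\cap b_j$ has at most one element, so $H$ is binary and
$\br(H)\le d$. Given a partition, define $a_i,b_j$ as above and join two
rectangles when they share a row. Disjoint rectangles that share a column
cannot also share a row, so each $b_j$ is independent.
\end{proof}

\subsection{Distance and partial answers}
An $n\times m$ binary matrix is \emph{$\eps$-far} if it differs from each member
of $\calB_d^{n,m}$ in at least $\eps nm$ positions. The answers that a tester
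receives form a partial matrix, its \emph{transcript}. A \emph{completion} of a
partial matrix is a binary matrix that agrees with all its specified entries.

\section{A polynomial upper bound}\label{sec:upper}
\subsection{Adding one position}
For the next two lemmas, fix an $\eps$-far matrix $M\in\{0,1\}^{n\times m}$ and
a graph $G$ on $[d]$.

A \emph{labeling} $\sigma$ of a set of rows $I$ and a set of columns $J$ assigns
a clique $a_i$ of $G$ to each $i\in I$ and an independent set $b_j$ of $G$ to
each $j\in J$, so that $a_i\cdot b_j=M_{ij}$ throughout $I\times J$. Put
\[
U=\spanop\{a_i:i\in I\},\qquad V=\spanop\{b_j:j\in J\},\qquad
\dim\sigma=\dim U+\dim V\le2d.
\]
An \emph{extension} of $\sigma$ is a labeling of some $I'\supseteq I$ and
$J'\supseteq J$ that keeps the labels of $\sigma$. It is \emph{flat} if it has
the same dimension as $\sigma$, that is, if its row labels lie in $U$ and its
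column labels lie in $V$. A position $(i,j)$ is \emph{free} for $\sigma$ if some
flat extension labels both row $i$ and column $j$.

\begin{lemma}[Many positions raise the dimension]\label{lem:step}
For every labeling $\sigma$, at least an $\eps$ fraction of the positions are
not free.
\end{lemma}
\begin{proof}
For each row $i\in[n]$, let $\hat a_i$ be any label that $i$ receives in a flat
extension, or $0$ if there is none. Choose $\hat b_j$ for each column $j\in[m]$
in the same way. By Lemma~\ref{lem:graph}, the matrix
$(\hat a_i\cdot\hat b_j)$ lies in $\calB_d^{n,m}$. Since $M$ is $\eps$-far, it
is enough to show that this matrix equals $M$ at every free position $(i,j)$.

Let a flat extension give row $i$ the label $a$ and column $j$ the label $b$.
For every $y\in J$ we have $\hat a_i\cdot b_y=M_{iy}=a\cdot b_y$, so
$\hat a_i-a$ is orthogonal to $V$. Likewise $\hat b_j-b$ is orthogonal to $U$.
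As $\hat b_j\in V$ and $a\in U$,
\begin{equation}\label{eq:swap}
\hat a_i\cdot\hat b_j=a\cdot\hat b_j=a\cdot b=M_{ij},
\end{equation}
as required.
\end{proof}

\subsection{The induction and the tester}
Draw $t$ positions independently and uniformly from $[n]\times[m]$. Let
$p_t(\sigma)$ be the probability that some extension of $\sigma$ labels the rows
and columns of all of them.

\begin{lemma}[Extensions are unlikely]\label{lem:decay}
Let $K=2\cdot4^d$. For every labeling $\sigma$ and every $t\ge0$,
\[
p_t(\sigma)\le K^{2d-\dim\sigma}(1-\eps/2)^t.
\]
\end{lemma}
\begin{proof}
We use induction on $t$, for all $\sigma$ at once. For $t=0$ the right side is
at least one. For $t\ge1$, put $w=K^{2d-\dim\sigma}(1-\eps/2)^{t-1}$ and
condition on the first position $(i,j)$.

If $(i,j)$ is free, ignore it. The labeling $\sigma$ must still extend to the
other $t-1$ positions, which has probability $p_{t-1}(\sigma)\le w$.

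If $(i,j)$ is not free, consider the extensions of $\sigma$ to exactly
$I\cup\{i\}$ and $J\cup\{j\}$. There are at most $4^d$ of them, and each has
dimension at least $\dim\sigma+1$. One of them must extend to the other $t-1$
positions. By induction, this has probability at most $4^d\cdot w/K=w/2$.

The second case has probability at least $\eps$ by Lemma~\ref{lem:step}. Hence
$p_t(\sigma)\le(1-\eps/2)w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Draw $t=\lceil12d^2/\eps\rceil$ independent uniform positions. Read the
submatrix $S$ formed by their rows and columns, and accept if and only if
$\br(S)\le d$. This takes at most $t^2\le169d^4/\eps^2$ nonadaptive queries, and
a matrix of binary rank at most $d$ is always accepted.

Suppose that $M$ is $\eps$-far. If the tester accepts, then by
Lemma~\ref{lem:graph} there is a graph $G$ on $[d]$ for which the empty labeling
extends to all the rows and columns of $S$. Applying Lemma~\ref{lem:decay} to
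each $G$ gives
\[
\Pr[\text{accept}]
\le2^{\binom d2}K^{2d}e^{-\eps t/2}
\le2^{(9d^2+3d)/2}e^{-6d^2}
\le(2/e)^{6d^2}<\frac13.\qedhere
\]
\end{proof}

\section{Completions of partial transcripts}
This section and the next prove Theorem~\ref{thm:lower}; they do not use
Section~\ref{sec:upper}. Let $d\ge4$ and $s=\lceil\sqrt{d/2}\,\rceil$, so that
$s\ge2$ and $(s-1)^2<d/2$. A \emph{line} is a row or a column. A line of a
partial matrix is \emph{heavy} if it has at least $s$ specified entries.

\begin{lemma}[Few heavy lines]\label{lem:completion}
A partial binary matrix with at most $d/2$ heavy lines has a completion of
binary rank at most $d$.
\end{lemma}
\begin{proof}
Write zeros in the blanks of the heavy lines. Delete these lines one at a time,
using one rectangle for the ones that remain in each. This costs at most $d/2$
rectangles.

In what is left, call two rows adjacent if some column is specified in both.
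A row has at most $(s-1)(s-2)<(s-1)^2$ neighbors, so greedy coloring splits the
rows into at most $(s-1)^2<d/2$ classes without adjacent rows. Within a class,
each column is specified at most once. The rows of the class can therefore be
completed to copies of a single row, and their ones then form at most one
rectangle.
\end{proof}

\section{A nonadaptive lower bound}
\subsection{A far matrix to hide}
We use Hoeffding's inequality~\cite{Hoeffding63} in this form: among $\ell$
independent fair bits, the number of ones is at most $\ell/4$ with probability
at most $e^{-\ell/8}$.

\begin{lemma}\label{lem:far}
For all $u,v\ge16d$, some $u\times v$ binary matrix is $1/4$-far from
$\calB_d^{u,v}$.
\end{lemma}
\begin{proof}
We have $|\calB_d^{u,v}|\le2^{(u+v)d}\le2^{uv/8}$. A uniformly random matrix is
thus within $uv/4$ changes of $\calB_d^{u,v}$ with probability at most
$2^{uv/8}e^{-uv/8}<1$.
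\end{proof}

\subsection{Summing over shapes}
\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Consider a nonadaptive one-sided tester that makes at most $q$ queries.

\medskip\noindent\textbf{Step 1: the inputs.}
Let $P$ be the power of two with $4\eps N^2\le P<8\eps N^2$. A \emph{shape} is a
pair $(u,v)$ with $uv=P$, where $u$ is a power of two in $[P/N,N]$. Both $u$ and
$v$ are integers between $P/N\ge16d$ and $N$. Since $\eps\le1/16$, the number of
shapes is
\[
T\ge\lfloor\log_2(N^2/P)\rfloor\ge\lfloor\log_2(1/\eps)\rfloor-3
\ge\tfrac15\log_2(1/\eps).
\]
For each shape, choose independently and uniformly a set $R$ of $u$ rows and a
set $C$ of $v$ columns. Put the matrix of Lemma~\ref{lem:far} on $R\times C$ and
zeros elsewhere. The result is $\eps$-far, because $uv/4\ge\eps N^2$. Let
$h_{u,v}$ count the heavy lines of the transcript restricted to $R\times C$.

\medskip\noindent\textbf{Step 2: rejection needs many heavy lines.}
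Since $\calB_d^{N,N}$ is finite, almost every random seed makes the tester
accept all its members. With such a seed, the tester accepts every transcript
that has a completion in $\calB_d^{N,N}$. If $h_{u,v}\le d/2$, we get such a
completion by applying Lemma~\ref{lem:completion} on $R\times C$ and writing
zeros elsewhere. Thus $\Pr[h_{u,v}>d/2]\ge2/3$, and $\E[h_{u,v}]\ge d/3$ for
every shape.

\medskip\noindent\textbf{Step 3: a line is useful for few shapes.}
Fix the seed. By nonadaptivity, this fixes one query set for all shapes.
Take a column with $k\ge1$ queried positions, let $Z$ of them lie in rows of
$R$, and put $x=ku/(sN)$. By Markov's inequality,
\[
\Pr[Z\ge s]\le\frac{\E[Z(Z-1)]}{s(s-1)}\le\frac{(ku/N)^2}{s^2/2}=2x^2.
\]
Independently, the column lies in $C$ with probability $v/N$. So it is counted
in $h_{u,v}$ with probability at most
\[
\frac{2v}{N}\min\{x^2,1\}=\frac{2kP}{sN^2}\min\{x,1/x\}
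\le\frac{16\eps k}{s}\min\{x,1/x\}.
\]
From one shape to the next, $x$ doubles. The terms $\min\{x,1/x\}$ therefore
form two geometric series, each with sum at most $2$, and the column
contributes at most $64\eps k/s$ over all shapes. The same holds for rows.
Each query lies in two lines, so summing over lines and averaging over seeds
gives
\[
\frac{Td}{3}\le\sum_{(u,v)}\E[h_{u,v}]\le\frac{128\eps q}{s}.
\]
Hence $q\ge Tds/(384\eps)=\Omega(d^{3/2}\log(1/\eps)/\eps)$.
\end{proof}

\section{Comparison and remaining questions}
For fixed $d$, Theorem~\ref{thm:upper} has the best possible dependence on
$\eps$ among one-sided testers that read a uniformly random submatrix.
Indeed, Lemma~\ref{lem:far} gives $\eps$-far matrices with only
$\lceil4\eps N\rceil$ nonzero rows. To see a nonzero entry in these and in their
transposes, the submatrix needs $\Omega(1/\eps)$ rows and $\Omega(1/\eps)$
columns.

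For general nonadaptive one-sided testers, the gap between
$d^{3/2}\log(1/\eps)/\eps$ and $d^4/\eps^2$ remains. Our sample size has two
factors of $d$, one from the range of the dimension and one from the number of
bits in a label, and the union bound over graphs costs as much again. Can a
smaller sample work? For real rank, a sparse pattern of
$\widetilde O(d^2/\eps)$ nonadaptive queries suffices~\cite{BLWZ19}. We do not
know whether a sparse pattern gives $\widetilde O(d^{O(1)}/\eps)$ for binary
rank.

\end{document}
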